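\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
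\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Optimal resonance conditions]{The symmetric Liapunov center theorem\\ with optimal resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma(q_0)$ be an orbit of equilibria of the system $\ddot q=-\nabla U(q)$, where $U$ is a $C^2$ potential invariant under a compact Lie group $\Gamma$. Let $\beta^2>0$ be an eigenvalue of $\nabla^2U(q_0)$, and let $k_1,\dots,k_d$ be the positive integers $k$ for which $k^2\beta^2$ is an eigenvalue, listed with multiplicity. We prove that if the orbit is isolated and its Conley index in the normal direction is rationally non-trivial, then every energy level slightly above the orbit carries at least $d$ periodic trajectories with a period near $2\pi/\beta$. The isotropy group is arbitrary and the orbit may be degenerate. We also determine exactly when the positive spectrum forces \emph{minimal} periods near $2\pi/\beta$. For non-degenerate orbits this happens if and only if $k_1,\dots,k_d$ are pairwise coprime. If degenerate orbits are admitted, it happens if and only if $k_1=\dots=k_d=1$.
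\end{abstract}

\maketitle

\section{Introduction}

The Liapunov center theorem describes small oscillations of the system
\begin{equation}\label{sys}
\ddot q(t)=-\nabla U(q(t))
\end{equation}
near a non-degenerate critical point $q_0$ of $U$. Let $\beta^2$, $\beta>0$, be an eigenvalue of $\nabla^2U(q_0)$, and assume the \emph{non-resonance condition}: $k^2\beta^2$ is not an eigenvalue for any integer $k\ge2$. Then periodic solutions shrink to $q_0$ with minimal periods tending to $2\pi/\beta$, see \cite{MW}.

At a resonance, Weinstein \cite{Wei} and Moser \cite{Mos} estimated the number of periodic trajectories on each nearby energy level, see also \cite{Bar,FR,MRS}. The periods in their theorem need not be minimal. For two degrees of freedom, families with the long period were studied by normal forms, see \cite{Sch}. Isolated degenerate equilibria were treated by Szulkin \cite{Szu}, who assumed that the Conley index is non-trivial, and by Dancer and Rybicki \cite{DR}, who assumed that the Brouwer index is not zero.

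When $U$ is invariant under a compact Lie group $\Gamma$, equilibria come in orbits and are usually not isolated. The theorems of \cite{LT,Ort} then give solutions which are periodic modulo $\Gamma$. P\'erez-Chavela, Rybicki and Strzelecki \cite{PRS} obtained periodic ones. They extended Liapunov's theorem to a non-degenerate orbit $\Gamma(q_0)$ with trivial isotropy group, and later to an isolated orbit of minima with trivial isotropy group \cite{PRS2}. Both results were proved for toral isotropy groups in \cite{KPR}, where it is asked whether the isotropy group can be arbitrary, and for finite cyclic ones in \cite{GKRS}. Strzelecki \cite{Str}, working with Hamiltonian systems, found connected families of periodic solutions near an isolated orbit with trivial isotropy group and non-zero normal Brouwer index. In all these extensions of Liapunov's theorem, minimal periods are obtained under the non-resonance condition.

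In this article we remove the assumption on the isotropy group, weaken the remaining assumptions on the orbit, count the solutions on each energy level, and find the exact condition for minimal periods.

Let $\bR^n$ be an orthogonal representation of $\Gamma$, let $\Omega\subset\bR^n$ be open and invariant, and let $q_0$ be a critical point of an invariant potential $U\in C^2(\Omega,\bR)$. Put
\[
A=\nabla^2U(q_0),\qquad N=(T_{q_0}\Gamma(q_0))^\perp,\qquad K=N\cap\ker A .
\]
Since $T_{q_0}\Gamma(q_0)\subset\ker A$, we have $N=K\oplus\im A$. The orbit is \emph{non-degenerate} if $K=0$. For small $s\in K$ there is a unique small $\sigma(s)\in s+\im A$ with $\nabla U(q_0+\sigma(s))\in\ker A$, and $\sigma$ is of class $C^1$. The \emph{reduced potential} is
\[
u(s)=U(q_0+\sigma(s)).
\]
Its gradient is the $K$-component of $\nabla U(q_0+\sigma(s))$, so $u$ is of class $C^2$.

\begin{Definition}
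The orbit $\Gamma(q_0)$ is \emph{essential} if every neighborhood of $0$ in $K$ contains an isolated invariant set of the flow of $-\nabla u$ with non-trivial Conley index. It is \emph{rationally essential} if these indices can be chosen with non-zero reduced rational cohomology.
\end{Definition}

Non-degenerate orbits, isolated orbits of minima, and isolated orbits with non-zero normal Brouwer index are all rationally essential, see Remark \ref{ess}. An essential orbit need not be isolated.

The \emph{resonance list} of an eigenvalue $\beta^2>0$ of $A$ is the sequence $1=k_1\le\dots\le k_d$ in which each positive integer $k$ occurs $\dim\ker(A-k^2\beta^2)$ times. We denote by $m$ the multiplicity of $\beta^2$, that is, the number of ones in the list. The non-resonance condition reads $m=d$. A \emph{trajectory} always means a trajectory in the phase space.

\begin{Theorem}[Symmetric Liapunov center theorem]\label{main}
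Let $\Gamma(q_0)$ be an essential orbit, with any isotropy group, and let $\beta^2>0$ be an eigenvalue of $A$. For every $\delta>0$ there are $E_1>0$ and a critical point $q_1$ of $U$, $|q_1-q_0|<\delta$, with the following properties. For $0<E<E_1$ let $\cP_E$ be the set of non-stationary periodic trajectories of \eqref{sys} which have energy $U(q_1)+E$, satisfy $|q(t)-q_0|<\delta$, and have a period within $\delta$ of $2\pi/\beta$. Let $\cP_E^{\min}\subset\cP_E$ consist of those whose minimal period is within $\delta$ of $2\pi/\beta$. Then:
\begin{enumerate}
\item $\cP_E\ne\emptyset$, and $\cP_E$ has at least $d$ elements if the orbit is rationally essential;
\item if $m=d$, the same is true of $\cP_E^{\min}$;
\item if the orbit is non-degenerate and $k_1,\dots,k_d$ are pairwise coprime, then $\cP_E^{\min}$ has at least $m$ elements.
\end{enumerate}
If the orbit is isolated in $(\nabla U)^{-1}(0)$, one can take $q_1=q_0$. If the isotropy group is trivial, the same bounds hold for the number of trajectories modulo $\Gamma$.
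\end{Theorem}

Part (2) answers the question of \cite{KPR}. For trivial $\Gamma$ and non-degenerate $q_0$, part (1) is the Weinstein--Moser theorem, and (3) can be deduced from it and the uniqueness of Liapunov's families. Our second theorem shows that the arithmetic conditions in (2) and (3) cannot be weakened at all, even for trivial $\Gamma$.

\begin{Theorem}[Optimality]\label{opt}
Let $\Lambda$ be a finite list of positive numbers containing $\beta^2$, and let $k_1,\dots,k_d$ be the resonance list of $\beta^2$ in $\Lambda$. Assume that either
\begin{enumerate}
\item[(a)] $\kappa=0$ and $k_1,\dots,k_d$ are not pairwise coprime, or
\item[(b)] $\kappa=1$ and $k_d>1$.
\end{enumerate}
Then there are $n$, $\delta>0$ and a $C^\infty$ potential $U$ near $0\in\bR^n$ such that
\begin{enumerate}
\item $0$ is an isolated critical point with Brouwer index $\pm1$, and $\dim\ker\nabla^2U(0)=\kappa$;
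\item the positive eigenvalues of $\nabla^2U(0)$, with multiplicities, form the list $\Lambda$;
\item no periodic solution of \eqref{sys} with $|q(t)|<\delta$ has minimal period within $\delta$ of $2\pi/\beta$.
\end{enumerate}
If in (2) one allows further positive eigenvalues which do not change the resonance list, then $0$ can be made a strict local minimum.
\end{Theorem}

Say that $\beta$ \emph{persists} at $\Gamma(q_0)$ if there are periodic solutions converging uniformly to $q_0$ whose minimal periods tend to $2\pi/\beta$. The two theorems give a complete classification.

\begin{Corollary}\label{class}
Fix a finite list $\Lambda$ of positive numbers containing $\beta^2$, and consider all $n,\Gamma,U,q_0$ for which $\Lambda$ is the positive spectrum of $\nabla^2U(q_0)$.
\begin{enumerate}
\item $\beta$ persists at every non-degenerate orbit if and only if $k_1,\dots,k_d$ are pairwise coprime.
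\item $\beta$ persists at every essential orbit if and only if $k_1=\dots=k_d=1$.
\end{enumerate}
\end{Corollary}

The potentials of Theorem \ref{opt} are built from flat functions and have more than $d$ degrees of freedom. We do not settle the corresponding classification for analytic potentials or for a fixed $n$, and we do not study connectedness of the families.

The article is arranged as follows. Section \ref{prelim} contains the variational setting and the topological facts we need. Periodic solutions will correspond to critical points of a function on $K\times\bP$, where $\bP$ is the weighted projective space with weights $k_j$. A period fails to be minimal exactly at the points with non-trivial isotropy. In Section \ref{crit} we bound the number of critical points from below. We also show that all of them can be moved into the set of points with non-trivial isotropy as soon as this set has positive dimension. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{opt} in Section \ref{proofopt}. Section \ref{appl} gives examples.

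\section{Preliminaries}\label{prelim}

In this section we fix the notation and collect the known results used later. After a change of the time scale we may assume, throughout the proofs, that $\beta=1$.

Let $S^1=\bR/2\pi\bZ$, denote by $\bar x$ the mean value of a loop $x$, and put
\[
\bH=\{x\in H^1(S^1,\bR^n):\bar x\in N\},\quad
\cK(x)=\frac1{4\pi}\int_0^{2\pi}|\dot x|^2dt,\quad
\cU(x)=\frac1{2\pi}\int_0^{2\pi}U(q_0+x)\,dt .
\]
We use the Hilbert norm $\|x\|^2=|\bar x|^2+\cK(x)$. Both functionals are of class $C^2$ near $0$ and invariant under time shifts. The next lemma shows that the constraint $\bar x\in N$ produces no Lagrange multiplier. This is why the isotropy group plays no role.

\begin{Lemma}\label{slice}
There is $\delta_0>0$ with the following property. If $\|x\|<\delta_0$, $\omega>0$ and $D\cU(x)=\omega D\cK(x)$ on $\bH$, then $t\mapsto q_0+x(\sqrt\omega\,t)$ solves \eqref{sys} and has energy $\omega\cK(x)+\cU(x)$.
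\end{Lemma}

\begin{proof}
The loop $q=q_0+x$ satisfies $\omega\ddot q+\nabla U(q)=c$ with a constant $c\in T_{q_0}\Gamma(q_0)$. Write $c=\xi q_0$, where $\xi$ is a skew-symmetric matrix representing an element of the Lie algebra of $\Gamma$, and $|\xi|\le C|c|$ with $C$ independent of $c$. We have $\langle\nabla U(q),\xi q\rangle=0$ and $\int\langle\ddot q,\xi q\rangle=-\int\langle\dot q,\xi\dot q\rangle=0$. Therefore
\[
0=\langle c,\xi(q_0+\bar x)\rangle\ge|c|^2(1-C|\bar x|),
\]
and $c=0$ if $\delta_0$ is small. The energy is constant, so it equals its mean value.
\end{proof}

In particular, if $s$ is a small critical point of $u$, then $q_0+\sigma(s)$ is a critical point of $U$.

We use the following facts about flows, see \cite{Con,Ryb}. Every neighborhood of a compact isolated invariant set contains an \emph{isolating block} $B$ for it. This is a compact isolating neighborhood such that each boundary point is a strict entrance, strict exit or bounce-off point, and the set $B^-$ of points of the last two types is closed. The flow stopped on reaching $B^-$ is a continuous semiflow on $B$. The Conley index is the pointed homotopy type of $B/B^-$.

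\begin{Remark}\label{ess}
Let $\Gamma(q_0)$ be isolated in $(\nabla U)^{-1}(0)$. Then $0$ is an isolated critical point of $u$. By the splitting lemma, the Conley index of $q_0$ for $-\nabla(U|_{q_0+N})$ is an iterated suspension of the index of $0$ for $-\nabla u$. Its reduced Euler characteristic is the Brouwer index of $\nabla(U|_{q_0+N})$ at $q_0$, see \cite[Chapter 8]{MW} and \cite{Ryb}. So the orbit is rationally essential whenever this normal Brouwer index is not zero. The latter equals $\pm1$ for a non-degenerate orbit and $1$ for an orbit of minima. If $K=0$, then $B=\{0\}$ and $B^-=\emptyset$.
\end{Remark}

Let $S^1$ act on $\bC^d$ by
\begin{equation}\label{action}
t\cdot z=(e^{ik_1t}z_1,\dots,e^{ik_dt}z_d).
\end{equation}
The isotropy group of $z\ne0$ has order $\gcd\{k_j:z_j\ne0\}$. Together with complex conjugation, \eqref{action} generates an action of $O(2)$. Let $S\subset\bC^d$ be the unit sphere and $\bP=S/S^1$. We write $H^*$ for \v Cech cohomology with rational coefficients. By \cite{Kaw}, $H^*(\bP)=\bQ[\mathsf e]/(\mathsf e^d)$ with $\deg\mathsf e=2$. The cohomology of such spaces is also used in \cite{GKRS}.

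\section{Critical points of invariant functions}\label{crit}

This section contains two results on invariant functions on the product of $S$ with a vector space, on which the group acts trivially. The first is a cup-length argument in the manner of \cite{CZ,FR}.

\begin{Proposition}\label{minimax}
Let $B$ be an isolating block for $-\nabla u$ such that $B/B^-$ is not contractible. Put $d'=d$ if $H^*(B,B^-)\ne0$, and $d'=1$ otherwise. There are $\delta_1>0$, a critical value $c$ of $u|_B$, and numbers $c_1(g)\le\dots\le c_{d'}(g)$, defined for continuous $S^1$-invariant functions $g$ on $B\times S$, such that:
\begin{enumerate}
\item $c_j(u)=c$ and $\min(g-\tilde g)\le c_j(g)-c_j(\tilde g)\le\max(g-\tilde g)$;
\item if $g$ is of class $C^1$ near $B\times S$ and $|\nabla_sg-\nabla u|<\delta_1$, then each $c_j(g)$ is a critical value of $g|_{B\times S}$. If two of these values coincide, that level contains infinitely many critical $S^1$-orbits.
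\end{enumerate}
\end{Proposition}

\begin{proof}
Put $Y=B\times\bP$ and $Y^-=B^-\times\bP$, and consider closed sets $C$ with $Y^-\subset C\subset Y$. If $H^*(B,B^-)\ne0$, fix a non-zero class $\alpha$ in it, and call $C$ \emph{$j$-large} if $\alpha\times\mathsf e^{j-1}$ has non-zero restriction to $(C,Y^-)$. Otherwise call $C$ \emph{$1$-large} if the projection $C/Y^-\to B/B^-$ is not null-homotopic. In both cases, for $j\le d'$, the set $Y$ is $j$-large and $Y^-$ is not. If a $j$-large set can be deformed in $Y$, relative to $Y^-$, into $C$, then $C$ is $j$-large. Define
\[
Y^t=\{g\le t\}\cup Y^-,\qquad c_j(g)=\inf\{t:Y^t\text{ is $j$-large}\}.
\]
The inequalities in (1) are immediate. By the K\"unneth formula $c=c_j(u)$ does not depend on $j$. That it is a critical value of $u$ will follow from (2).

Choose $\delta_1$ so that $|\nabla u|>\delta_1$ on $\partial B$. For $g$ as in (2), the field $(-\nabla u,0)$ strictly decreases $g$ near $\partial B\times S$. By a partition of unity with small coefficients and by averaging, we obtain an invariant $C^1$ vector field which equals $(-\nabla u,0)$ near $\partial B\times S$, vanishes at the critical points of $g$, and strictly decreases $g$ elsewhere. For this field $B\times S$ is a block with exit set $B^-\times S$. The stopped flow descends to $Y$.

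Let $O\subset Y$ be an open neighborhood of the critical set at level $t$. For small $\tau>0$ the time-one map sends
\[
C_\tau=(\{g\le t+\tau\}\setminus O)\cup Y^-
\]
into $Y^{t-\tau}$. Indeed, otherwise compactness gives a trajectory which starts outside $O$ and stays in $Y\cap\{g=t\}$ for one unit of time, and this is impossible. Hence for $t=c_j(g)$ the set $C_\tau$ is not $j$-large.

If $t$ were not critical, we could take $O=\emptyset$, contradicting the definition of $c_j(g)$. If the critical set at level $t$ is finite, choose $O$ so that $\mathsf e$ vanishes on $\overline O$. Then $\alpha\times\mathsf e^{j}$ vanishes on $(C_\tau\cup\overline O,Y^-)$. Since $Y^{t+\tau}\subset C_\tau\cup\overline O$, we get $c_{j+1}(g)>t$ whenever $j<d'$.
\end{proof}

The second result adapts Takens' idea of fusing critical points which lie in one level \cite{Tak}. Here a free critical orbit is collapsed onto a non-critical orbit with larger isotropy group.

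\begin{Proposition}\label{func}
Assume (a) or (b) of Theorem \ref{opt}. There is a smooth $O(2)$-invariant function $f$ on $M=\bR^\kappa\times S$ all of whose critical points have non-trivial isotropy group in $S^1$. If $\kappa=1$, then $f(s,z)=s^2+\mathrm{const}$ for large $|s|$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a first function.} Let $e_1,\dots,e_d$ be the standard basis of $\bC^d$, and let $b_1,\dots,b_d$ be distinct small real numbers.

In case (a) choose $i_1\ne i_2$ with $\gcd(k_{i_1},k_{i_2})>1$. Let $b_{i_1}$ be the smallest and $b_{i_2}$ the largest of the $b_i$, and put $f_0=\sum b_i|z_i|^2$. For $j\le m$ there is a real unit vector $v_j$ in the span of $e_{i_1},e_{i_2}$ with $f_0(v_j)=b_j$. Put
\[
\alpha_j(\phi)=\cos\phi\;v_j+\sin\phi\;e_j .
\]
In case (b) let $b_d$ be the smallest of the $b_i$. Put $f_0=s^2+\chi(s)\sum b_i|z_i|^2$, where $\chi$ is a fixed compactly supported smooth function equal to $1$ on $[-1,1]$. For $j\le m$ put
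\[
\alpha_j(\phi)=\bigl(\sqrt{b_j-b_d}\,\cos\phi,\ \cos\phi\;e_d+\sin\phi\;e_j\bigr).
\]
In both cases the critical set of $f_0$ consists of the circles $S^1\cdot e_i$ (with $s=0$), and the free ones are those with $i\le m$. The curve $\alpha_j$ is fixed by conjugation and lies in the level $f_0=b_j$. Since $k_j=1$, the map $(t,\phi)\mapsto t\cdot\alpha_j(\phi)$ embeds $S^1\times(0,\pi)$ in $M$. The sets
\[
\cO_j=S^1\cdot\alpha_j(0),\qquad \cC_j=S^1\cdot\alpha_j([0,\pi/2])
\]
are $O(2)$-invariant. The circle $\cO_j$ has non-trivial isotropy in $S^1$, and $\cC_j\supset S^1\cdot e_j$. The sets $\cC_j$ lie in different levels of $f_0$. So they have disjoint invariant open neighborhoods $\cN_j$ such that $\cN_j$ meets no critical circle other than $S^1\cdot e_j$.

\emph{Step 2: collapsing $\cC_j$ onto $\cO_j$.} We drop the index $j$ and construct an $O(2)$-equivariant diffeomorphism $\Phi:M\setminus\cO\to M\setminus\cC$ which is the identity outside a compact subset of $\cN$.

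Let $\varrho$ be the distance from $\cO$. As $\alpha'(0)$ is not tangent to $\cO$, we have $(\varrho\circ\alpha)'(\phi)>0$ for small $\phi>0$. Fix a small $\varrho_0>0$. A partition of unity and averaging give an invariant smooth vector field $Y$ on $M\setminus\cO$ which vanishes outside a compact subset of $\cN$, satisfies $Y\varrho=\varrho$ for $\varrho\le\varrho_0$, and is a positive multiple of $\partial_\phi$ on $\cC\setminus\cO$.

This field is complete. Put $\Sigma=\{\varrho=\varrho_0\}$. The flow identifies $\Sigma\times\bR$ with an open subset of $\cN$. Under this identification $\{0<\varrho\le\varrho_0\}=\Sigma\times(-\infty,0]$ and $\cC\setminus\cO=(\Sigma\cap\cC)\times(-\infty,t_0]$ for some $t_0>0$. Choose an invariant smooth function $\psi:\Sigma\times\bR\to[0,1]$ which vanishes exactly on $\cC\setminus\cO$ and equals $1$ for $t\ge t_1=t_0+1$. Consider, on $\{\psi>0\}$, the map
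\[
(x,t)\longmapsto\Bigl(x,\ t_1-\int_t^{t_1}\frac{d\tau}{\psi(x,\tau)}\Bigr).
\]
For each $x$ it is an increasing diffeomorphism onto $\{x\}\times\bR$, because $1/\psi\ge1$ and the integral diverges at a zero of $\psi$. It is the identity for $t\ge t_1$. So it extends by the identity to a diffeomorphism $M\setminus\cC\to M\setminus\cO$. Let $\Phi$ be its inverse.

If $x\to\cO$, then $\Phi(x)$ stays in a compact set and cannot accumulate in $M\setminus\cC$. Hence $\Phi(x)\to\cC$. Define $f_1=f_0\circ\Phi_j$ on $\cN_j\setminus\cO_j$, $f_1=b_j$ on $\cO_j$, and $f_1=f_0$ elsewhere. Then $f_1$ is continuous and invariant. It is smooth and has no critical points outside
\[
\cD=\bigcup_{j\le m}\cO_j\cup\bigcup_{i>m}S^1\cdot e_i .
\]
All points of $\cD$ have non-trivial isotropy in $S^1$, and $f_1(\cD)$ is finite.

\emph{Step 3: smoothing.} Let now $Y=\nabla f_1$ on $M\setminus\cD$, and fix $b>\max f_1(\cD)$. Take $x\notin\cD$ with $f_1(x)\le b$. Add to $f_1$ a small invariant function with compact support in $\{f_1<b+1\}\setminus\cD$, so that the sum $\tilde f$ satisfies $Y\tilde f>0$, $\tilde f(x)\notin f_1(\cD)$ and $\tilde f(x)<b+1$. Choose a smooth non-decreasing function $H$ such that $H'(\tilde f(x))>0$ and $H'$ has compact support in $(-\infty,b+1)\setminus f_1(\cD)$.

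The function $f_x=H\circ\tilde f$ is locally constant near $\cD$, so it is smooth on $M$. It is constant on $\{f_1\ge b+1\}$, and $Yf_x\ge0$ with strict inequality at $x$. Countably many of the sets $\{Yf_{x_i}>0\}$ cover $\{f_1\le b\}\setminus\cD$. Let $H_0$ be smooth, with $H_0=0$ on $(-\infty,b]$, $H_0'>0$ on $(b,\infty)$ and $H_0'=1$ near $+\infty$. For sufficiently small $\eps_i>0$ the series
\[
f=H_0\circ f_1+\sum_i\eps_if_{x_i}
\]
converges in $C^\infty$, and $Yf>0$ on $M\setminus\cD$. This function has the required properties.
\end{proof}

\section{Proof of the symmetric Liapunov center theorem}\label{proofmain}

We reduce the problem to Proposition \ref{minimax}. The reduction is of the kind used in \cite{Mos,Wei}, but we keep the degenerate directions as variables and prescribe the action instead of the energy. For $\eps>0$ and non-constant $x\in\bH$ put
\[
\cE_\eps(x)=\cU(x)+\frac{\eps^4}{\cK(x)} .
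\]
By Lemma \ref{slice} with $\omega=\eps^4/\cK(x)^2$, a small critical point $x$ of $\cE_\eps$ gives a non-stationary solution of \eqref{sys} with
\begin{equation}\label{data}
\text{energy }\ \cE_\eps(x)\qquad\text{and period }\ T=2\pi\cK(x)/\eps^2 .
\end{equation}

Let $\bV=\{x\in\bH:\ddot x+Ax=0,\ \bar x=0\}$. As a representation of $S^1$ it is $\bC^d$ with the action \eqref{action}, and we identify its unit sphere with $S$. Write $\bH=K\oplus\bV\oplus\bW$ orthogonally. The constants in $\bW$ are the vectors of $\im A$.

\begin{Lemma}\label{red}
There are a ball $D\subset K$ about $0$, a number $\eps_0>0$ and an equivariant $C^1$ map
\[
x(\eps,s,v)=\sigma(s)+\eps(\tau v+w),\qquad(\eps,s,v)\in(0,\eps_0]\times D\times S,
\]
where $\tau>0$ and $w\in\bW$ depend on $(\eps,s,v)$, and $(\tau,w)\to(1,0)$ uniformly as $(\eps,s)\to0$. The invariant functions $g_\eps(s,v)=\cE_\eps(x(\eps,s,v))$ have the following properties:
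\begin{enumerate}
\item if $(s,v)$ is critical for $g_\eps$, then $x(\eps,s,v)$ is critical for $\cE_\eps$;
\item $u+\eps^2\le g_\eps\le u+3\eps^2$ and $\partial_\eps g_\eps>0$;
\item $\nabla_sg_\eps\to\nabla u$ uniformly on $D\times S$ as $\eps\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The differential $D\cU(\sigma(s))$ vanishes on $\bV\oplus\bW$, because $\nabla U(q_0+\sigma(s))\in\ker A$. For $y=\tau v+w$, Taylor's formula gives $\cE_\eps(\sigma(s)+\eps y)=u(s)+\eps^2\Theta$, where
\[
\Theta=\int_0^1(1-t)\,D^2\cU(\sigma(s)+t\eps y)[y,y]\,dt+\frac1{\cK(y)} .
\]
Put $\cU_2(y)=\frac1{4\pi}\int\langle Ay,y\rangle$. The first term of $\Theta$ has second derivative $D^2\cU(\sigma(s)+\eps y)$ with respect to $y$. Hence, as $(\eps,s)\to0$, the function $\Theta$ converges to
\[
\Theta_0=\tau^2+\cU_2(w)+\frac1{\tau^2+\cK(w)}
\]
together with two derivatives in $(\tau,w)$, uniformly in $v$ and in $(\tau,w)$ near $(1,0)$. The second order Taylor polynomial of $\Theta_0$ at $(1,0)$ is
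\[
2+4(\tau-1)^2+\cU_2(w)-\cK(w).
\]
On the $k$-th Fourier mode, $k\ge1$, the form $\cU_2-\cK$ is represented by $k^{-2}A-I$, and on constants by $A/2$. So it is represented on $\bW$ by an invertible operator.

By the contraction principle, for small $(\eps,s)$ the function $\Theta$ has a unique critical point $(\tau,w)$ in a fixed neighborhood of $(1,0)$. This point is non-degenerate and tends to $(1,0)$. It is of class $C^1$ by the implicit function theorem, and equivariant by uniqueness. The critical value tends to $2$, which gives the bounds in (2).

At $x=x(\eps,s,v)$ the differential $D\cE_\eps(x)$ vanishes on $\bR v\oplus\bW$. Modulo this subspace, the derivatives of $x$ in $s$ and $v$ span $K\oplus T_vS$. This proves (1). Also $\partial_\eps x$ and $\partial_sx-D\sigma(s)$ take values in this subspace. Therefore
\[
\partial_\eps g_\eps=4\eps^3/\cK(x)>0,\qquad \partial_sg_\eps=D\cU(x)\,D\sigma(s).
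\]
The last expression tends uniformly to $D\cU(\sigma(s))D\sigma(s)=Du(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Shrink $D$ and $\eps_0$ so that all loops $x(\eps,s,v)$ satisfy $\|x\|<\delta_0$ and $\max|x|<\delta$, and the same holds for $\sigma(s)$. The numbers $T=2\pi\cK(\tau v+w)$ in \eqref{data} tend to $2\pi$. So we may also assume that they are within $\delta$ of $2\pi$, and that the ratio of any two is less than $1+1/k_d$.

Choose a block $B$ in the interior of $D$ as in Proposition \ref{minimax}, with $d'=d$ if the orbit is rationally essential. Write $c=u(s_1)$ with $s_1\in B$ critical, and put $q_1=q_0+\sigma(s_1)$. If the orbit is isolated and $D$ is small, then $q_1=q_0$. Decrease $\eps_0$ so that $|\nabla_sg_\eps-\nabla u|<\delta_1$, and put $E_1=\eps_0^2$.

By Proposition \ref{minimax}(1) and Lemma \ref{red}(2), the function $\eps\mapsto c_j(g_\eps)$ is continuous and
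\[
c+\eps^2\le c_j(g_\eps)\le c+3\eps^2 .
\]
Let $0<E<E_1$. For each $j\le d'$ there is $\eps_j$ with $c_j(g_{\eps_j})=c+E$. Consider the triples $(\eps,s,[v])\in(0,\eps_0]\times B\times\bP$ for which $(s,v)$ is a critical point of $g_\eps$ with value $c+E$. By Proposition \ref{minimax}(2) there are at least $d'$ of them: either the $\eps_j$ are distinct, or two coincide and there are infinitely many triples. Each triple gives an element of $\cP_E$.

The loop $x(\eps,s,v)$ has the same isotropy group in $S^1$ as $v$, since it depends equivariantly on $v$ and its $\bV$-component is $\eps\tau v$. If this group has order $p$, then $p\le k_d$ and the minimal period of the solution is $T/p$.

Suppose that two triples give the same trajectory. Then $T/p=T'/p'$, and the bound on $T/T'$ forces $p=p'$ and $T=T'$. So the two loops differ by a time shift. By \eqref{data} we get $\eps=\eps'$, and the $K$- and $\bV$-components give $s=s'$ and $[v]=[v']$. This proves (1). If $m=d$, then $p=1$ always, which proves (2).

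In the situation of (3) we have $K=0$ and $d'=d$. Since the $k_j$ are pairwise coprime, $p>1$ only at the $d-m$ points $[e_i]\in\bP$, $i>m$. As $\partial_\eps g_\eps>0$, each of these points occurs in at most one triple. At least $m$ triples remain, and for them $T$ is the minimal period.

Finally, suppose that $\gamma\in\Gamma$ maps one of the trajectories found above onto another. It then maps the mean position of the first to that of the second. Both lie in a small ball about $q_0$ in $q_0+N$, so $\gamma$ fixes $q_0$ by the slice theorem. This proves the last assertion. \qed

\section{Proof of the optimality theorem}\label{proofopt}

We construct a potential whose small solutions with period near $2\pi$ come from critical points of the function $f$ of Proposition \ref{func}. We pass from a one-form to a Riemannian metric and then, by Nash's theorem, to a Euclidean potential. This scheme is due to Tao \cite{Tao}, who used it for compact flows without rest points. Here we must also deal with the equilibrium and the points of zero velocity, and control \emph{all} nearby solutions of the resulting system with period near $2\pi$.

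We may assume that $\Lambda=(k_1^2,\dots,k_d^2)$. The other members of $\Lambda$ can be added as uncoupled harmonic oscillators, which are at rest in every solution with period near $2\pi$. Fix a sign $\varsigma$. The choice $\varsigma=-1$ will give the prescribed positive spectrum, and $\varsigma=1$ will give a minimum. All constructions take place near the origin. If $\kappa=0$, then $s=0$ and $ds=0$ in all formulas.

\subsection{A family of closed trajectories}
Let $Z=\bR^\kappa\times\bC^d$, with points $\zeta=(s,z)$, and write $z=x+ip$, $r=|z|$. Let $X_0$ be the generator of the action \eqref{action} on $Z$. The words \emph{even} and \emph{odd} refer to the conjugation $p\mapsto-p$; the field $X_0$ is odd. An object on $Z$ is \emph{flat} if it is smooth and all its derivatives are $O(r^\infty)$, that is, $O(r^j)$ for every $j$.

Let $\bE$ be the space of triples $(s,x,y)$, where $s\in\bR^\kappa$, $x\in\bR^d$ and $y$ is a real symmetric $d\times d$ matrix. We call $\{x=0,\,y=0\}$ the \emph{axis}. Define the even map
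\[
Q:Z\to\bE,\qquad Q(\zeta)=(s,x,pp^T).
\]
For a metric $\fg$ on $\bE$ and a vector field $X$ on $Z$, put $\theta=(Q^*\fg)(X,\cdot)$ and $a=\fg(\nabla_X(XQ),\cdot)$. Thus $a$ is a covector field along $Q$, the covariant acceleration of the images of the trajectories of $X$. Since the Levi-Civita connection is metric and torsion free, $\mathcal L_X\theta=Q^*a+\frac12d(\theta(X))$. By Cartan's formula,
\begin{equation}\label{acc}
Q^*a=i_Xd\theta+\tfrac12d(\theta(X)).
\end{equation}

For $i\le j$ let $Y^\pm_{ij}=x_ix_j\mp y_{ij}$. The functions $Y_{ij}^+\circ Q=\operatorname{Re}(z_iz_j)$ and $Y_{ij}^-\circ Q=\operatorname{Re}(z_i\bar z_j)$ oscillate harmonically along $X_0$, with frequencies $k_i\pm k_j$. Define real numbers $c^\pm_{ij}$ by
\[
c^+_{ij}+c^-_{ij}=1,\qquad c^+_{ij}(k_i+k_j)^2+c^-_{ij}(k_i-k_j)^2=\varsigma/2,
\]
and put
\[
\fg_0=ds^2+\sum_jdx_j^2+\sum_{i\le j,\,\pm}c^\pm_{ij}(dY^\pm_{ij})^2,\qquad
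U_0=\frac12\sum_jk_j^2x_j^2+\frac12\sum_{i\le j,\,\pm}c^\pm_{ij}(k_i\pm k_j)^2(Y^\pm_{ij})^2 .
\]
At the origin $\fg_0=ds^2+\sum dx_j^2+\sum_{i\le j}dy_{ij}^2$, so $\fg_0$ is a Riemannian metric near $0$. The Hessian of $U_0$ at $0$ is diagonal, with entries $0$, $k_j^2$, $\varsigma/2$ in the directions $s$, $x_j$, $y_{ij}$.

The Lagrangian of $(\fg_0,U_0)$ is a linear combination of Lagrangians of harmonic oscillators and free particles, and each of these is stationary along the curves $t\mapsto Q(t\cdot\zeta)$. So these curves are solutions. Their energy is
\[
h=\frac12\sum_jk_j^2|z_j|^2+\frac\varsigma4\sum_{i\le j}|z_i|^2|z_j|^2 .
\]
Let $\theta_0$ and $a_0$ correspond to $(\fg_0,X_0)$, and let $\oint$ denote integration over the loop $t\mapsto t\cdot\zeta$, $0\le t\le2\pi$. By \eqref{acc}, and because the mean kinetic energy of a harmonic oscillator is half of its energy,
\begin{equation}\label{base}
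a_0=-dU_0\circ Q,\qquad i_{X_0}d\theta_0=-dh,\qquad\oint\theta_0=2\pi h .
\end{equation}

\subsection{The perturbation}
The map $Q$ is not an immersion at $p=0$, so we keep the perturbation away from this set.

Let $k=k_1\cdots k_d$ and $\Pi(z)=\sum z_j^{2k/k_j}$. Then $\Pi(t\cdot z)=e^{2ikt}\Pi(z)$, and $\Pi>0$ on $S\cap\bR^d$. The forms $\frac1{2k}d\arg\Pi$ on $S\cap\{\Pi\ne0\}$ and $\langle X_0,\cdot\rangle/|X_0|^2$ on $S$ are odd, $S^1$-invariant and equal to $1$ on $X_0$. Gluing them by a function of $|\Pi|$, we get a form $\lambda_0$ on $S$ with the same three properties which equals the first form near $S\cap\bR^d$. Subtract from $\lambda_0$ the differential of a smooth odd function which equals $\frac1{2k}\operatorname{Arg}\Pi$ near $S\cap\bR^d$, and call the result $\lambda$. Pull both forms back to $\{z\ne0\}$ by $\zeta\mapsto z/r$. Then $\lambda$ is odd and, for some $c>0$,
\begin{equation}\label{lam}
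i_{X_0}d\lambda=0,\qquad\oint\lambda=2\pi,\qquad\lambda=0\ \text{ on }\{|p|\le2cr\}.
\end{equation}
The function $\ell=\lambda(X_0)$ is even and bounded.

For $z\ne0$ we may use $(s,h,z/r)$ as coordinates. In these coordinates put
\[
F=-e^{-1/h}f(s/h^2,z/r),\qquad\eta=\partial F/\partial h,\qquad d'F=dF-\eta\,dh .
\]
Extended by zero to $z=0$, these objects are flat and $O(2)$-invariant. The form $d'F$ annihilates $X_0$ and the radial vector $(0,z)$. By Proposition \ref{func},
\begin{align}
&\text{if $z\ne0$ and $d'F(\zeta)=0$, then $z$ has non-trivial isotropy in $S^1$;}\label{F1}\\
&\text{if $|s|\ge r^2>0$, then $d'F=F_s\,ds$ with $F_s=-2sh^{-4}e^{-1/h}$.}\label{F2}
\end{align}
In \eqref{F2} we used that $|s|/h^2$ is large when $r$ is small. Define
\[
\theta=\theta_0+F\lambda,\qquad X=\frac{X_0}{1+\eta\ell}.
\]
By \eqref{base} and \eqref{lam} we have $i_{X_0}d\theta=-dh-\ell\,dF$, and therefore
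\begin{equation}\label{ix}
i_Xd\theta=-dh-\lambda(X)\,d'F .
\end{equation}

\begin{Lemma}\label{riem}
There are a smooth metric $\fg$ and a smooth function $W$ near $0\in\bE$, and a flat covector field $R$ along $Q$, such that:
\begin{enumerate}
\item $\fg-\fg_0$ and $W$ vanish to infinite order on the axis;
\item $(Q^*\fg)(X,\cdot)=\theta$, and the acceleration of $(\fg,X)$ satisfies $a+d(U_0+W)\circ Q=-R$;
\item $Q^*R=\lambda(X)d'F$ and $|R|\le Cr^{-1}|d'F|$; in the region \eqref{F2}, $R=\lambda(X)F_s\,ds$;
\item the product of any two components of $XQ$ is the composition of $Q$ with a smooth function.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call an object on $Z$ \emph{negligible} if it is flat, even, and zero on $\{|p|\le2cr\}$. We first explain how to extend such objects to $\bE$.

Let $\bE'\subset\bE$ be the open set where the largest eigenvalue $\mu_1$ of $y$ is positive and simple, and let $v_1$ be a corresponding unit eigenvector. The formula $\rho(s,x,y)=(s,x\pm i\sqrt{\mu_1}\,v_1)$ defines, up to conjugation, a smooth map $\bE'\to Z$. On $\{p\ne0\}$ it is a left inverse of $Q$. The set $Q(\{|p|\ge cr>0\})$ lies in $\bE'$ and is compact modulo translations in $s$ and the dilations $(x,y)\mapsto(tx,t^2y)$. Choose a smooth function $\chi$ off the axis, invariant under these transformations, with support in $\bE'$ and equal to $1$ near that set.

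On the support of $\chi$ we have $r\circ\rho\le C(|x|+|y|^{1/2})$. By homogeneity, each derivative of $\chi$ and $\rho$ is bounded there by a power of $(|x|+|y|^{1/2})^{-1}$. Consequently, for a negligible function or covariant tensor $\fh$, the object $\chi\rho^*\fh$ is well defined, extends smoothly by zero, and vanishes to infinite order on the axis. It is zero near $Q(\{|p|<2cr\})$, and $Q^*(\chi\rho^*\fh)=\fh$.

The form $\vartheta=(1+\eta\ell)\theta-\theta_0$ is flat, odd, and zero on $\{|p|\le2cr\}$. So the symmetric tensor
\[
\fh=\vartheta\otimes\lambda_0+\lambda_0\otimes\vartheta-\vartheta(X_0)\,\lambda_0\otimes\lambda_0
\]
is negligible, and $\fh(X_0,\cdot)=\vartheta$. Put $\fg=\fg_0+\chi\rho^*\fh$. Then $(Q^*\fg)(X,\cdot)=\theta$.

For $p\ne0$ put $R=\lambda(X)\,d'F\circ d\rho$, using the branch of $\rho$ which sends $Q(\zeta)$ to $\zeta$. Put $R=0$ for $p=0$. Then $R$ is negligible. It satisfies (3), because $|d\rho|\le C/r$ where $R\ne0$, and $\rho^*ds=ds$.

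The covector field $\varphi=a_0-a-R$ and the function $w=\frac12(\theta_0(X_0)-\theta(X))$ are negligible. By \eqref{acc}, \eqref{base} and \eqref{ix} we have $Q^*\varphi=dw$. Define
\[
W(q)=\chi(q)\bigl[w(\zeta)+\varphi(\zeta)(q-Q(\zeta))\bigr],\qquad\zeta=\rho(q).
\]
As before, $W$ extends smoothly and vanishes to infinite order on the axis. At $q=Q(\zeta)$ with $|p|\ge cr>0$ we get $dW=\rho^*dw+\varphi-\rho^*Q^*\varphi=\varphi$. At the other points of $Q(Z)$ both $dW$ and $\varphi$ vanish. This proves (1) and (2).

Finally, a product of two components of $X_0Q$ is a polynomial in $(x,p)$ which is even in $p$, hence a polynomial in $(x,pp^T)$. The function $(1+\eta\ell)^{-2}-1$ is negligible. This gives (4).
\end{proof}

If $\kappa=1$, the whole axis still consists of equilibria, and we add a term which removes all but the origin. Let $\psi(t)=e^{-1/t}$ for $t>0$ and $\psi(t)=0$ for $t\le0$, and put
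\[
U_1=\psi\bigl(s^2-(|x|^2+\operatorname{tr}y)^2\bigr).
\]
For $\kappa=0$ this is zero. For $\kappa=1$ we have
\begin{equation}\label{U1}
U_1\circ Q=\psi(s^2-r^4),\qquad s\,\partial_sU_1\ge0,\qquad|dU_1|\le C|\partial_sU_1| .
\end{equation}

\begin{Lemma}\label{eucl}
There are a smooth isometric embedding $\Psi$ of a neighborhood of $0$ in $(\bE,\fg)$ into some $\bR^n$, with $\Psi(0)=0$, and a smooth potential $U$ near $0\in\bR^n$, such that
\begin{equation}\label{newton}
X^2(\Psi\circ Q)+\nabla U(\Psi\circ Q)=\Psi_*(dU_1\circ Q-R)^\sharp ,
\end{equation}
where $\sharp$ is taken with respect to $\fg$. The origin is an isolated critical point of $U$ with Brouwer index $\pm1$. The Hessian has eigenvalues $0$ and $k_j^2$ in the directions $\Psi_*\partial_s$ and $\Psi_*\partial_{x_j}$. Its other eigenvalues have the sign $\varsigma$ and are not squares of integers. If $\varsigma=1$, the origin is a strict local minimum.
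\end{Lemma}

\begin{proof}
By Nash's theorem \cite{Nash}, every smooth Riemannian manifold has a smooth isometric embedding in a Euclidean space. Let $\mathrm{II}$ be the second fundamental form of such an embedding $\Psi$. By Lemma \ref{riem}(4) there is a smooth normal vector field $b$ along $\Psi$ with $b\circ Q=\mathrm{II}(XQ,XQ)$. For small vectors $\nu$ normal at $\Psi(q)$ define
\[
U(\Psi(q)+\nu)=(U_0+W+U_1)(q)-\langle b(q),\nu\rangle+\tfrac12\mu|\nu|^2,\qquad\mu=\varsigma(l+\tfrac12)^2,
\]
where $l$ is a large integer. The Gauss formula reads $X^2(\Psi\circ Q)=\Psi_*a^\sharp+b\circ Q$. Together with Lemma \ref{riem}(2) it gives \eqref{newton}.

Since $b\circ Q=O(r^2)$, the field $b$ vanishes on the axis, and $db(0)$ vanishes in the directions $s$ and $x$. So in the Hessian at $0$ the term $\langle b,\nu\rangle$ couples only $y$ and $\nu$. The eigenvalues of the $(y,\nu)$-block are $\varsigma/2+o(1)$ and $\mu+O(1)$ as $l\to\infty$, which proves the assertion on the spectrum.

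On the axis the first derivatives of $U$ in $(x,y,\nu)$ vanish, and $U=\psi(s^2)$. By the Morse lemma with the parameter $s$, in suitable coordinates $U$ is the sum of $\psi(s^2)$ and a non-degenerate quadratic form in the remaining variables. This form is positive definite if $\varsigma=1$. The other assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{opt}}
It remains to prove (3) for the potential of Lemma \ref{eucl}. A solution of period $2\pi/\sqrt\omega$ corresponds to a zero of
\[
G:H^2(S^1,\bR^n)\times\bR\to L^2(S^1,\bR^n),\qquad G(q,\omega)=\omega\ddot q+\nabla U(q).
\]
A uniformly small solution with $\omega$ near $1$ is small in $H^2$. We must show that every zero $(q,\omega)$ near $(0,1)$ has a period smaller than $2\pi$. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$, and $o(1)$ refers to the limit $(q,\omega)\to(0,1)$.

\emph{Step 1: approximate solutions.} By \eqref{lam}, the flow of $X$ runs through the loop $t\mapsto t\cdot\zeta$, $0\le t\le2\pi$, in time $2\pi(1+\eta)$. Let $\phi_t$ be the flow of $(1+\eta)X$, which is $2\pi$-periodic. Put
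\[
\gamma_\zeta(t)=\Psi(Q(\phi_t\zeta)),\qquad\omega_\zeta=(1+\eta(\zeta))^{-2},\qquad G_\zeta=G(\gamma_\zeta,\omega_\zeta).
\]
Then $G_\zeta(t)$ is the right side of \eqref{newton} at $\phi_t\zeta$. For $v\in T_\zeta Z$ let $\xi_v$ be the derivative of $\gamma_\zeta$ in the direction $v$. The forms $d'F$ and $d(U_1\circ Q)$ are $S^1$-invariant and annihilate $X_0$, so $\phi_t$ preserves them. Using Lemma \ref{riem}, \eqref{base} and \eqref{lam}, we obtain
\begin{gather}
\langle G_\zeta,\xi_v\rangle=2\pi\,d(U_1\circ Q)(v)-\frac{2\pi}{1+\eta}\,d'F(v),\label{pair}\\
\|\dot\gamma_\zeta\|^2=(1+\eta)\oint\theta=2\pi(1+\eta)(h+F).\label{kin}
\end{gather}

\emph{Step 2: comparison with a true solution.} Let $L=\partial_t^2+\nabla^2U(0)$. The derivative of $\zeta\mapsto\gamma_\zeta$ at $0$ is $(s,z)\mapsto d\Psi(0)(s,\operatorname{Re}(t\cdot z),0)$. By Lemma \ref{eucl} it is an isomorphism of $Z$ onto $\ker L$. So for a zero $(q,\omega)$ of $G$ near $(0,1)$ there is a small $\zeta$ such that $w=q-\gamma_\zeta$ is orthogonal to $\ker L$. Put $\Delta=\omega-\omega_\zeta$ and $L_\zeta=\omega_\zeta\partial_t^2+\nabla^2U(\gamma_\zeta)$. Then
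\begin{equation}\label{exp}
0=G_\zeta+\Delta\ddot\gamma_\zeta+L_\zeta w+\Delta\ddot w+O(\|w\|_{H^2}^2).
\end{equation}
The last three terms add up to $Lw+o(1)\|w\|_{H^2}$. Here $Lw\perp\ker L$ and $\|w\|_{H^2}\le C\|Lw\|$. The loop $\ddot\gamma_\zeta$ is smooth in $\zeta$ and vanishes for $z=0$. So it differs by $O(r|\zeta|)$ from its linear part, which lies in $\ker L$ and has norm comparable to $r$. Hence \eqref{exp} gives
\begin{equation}\label{est}
\|w\|_{H^2}+r|\Delta|\le C\|G_\zeta\| .
\end{equation}
If $\zeta=0$, then $G_\zeta=0$ and $q=0$. From now on $\zeta\ne0$.

\emph{Step 3: the case $|s|\ge r^2$ does not occur.} Here $\kappa=1$ and $s\ne0$. The numbers $\partial_s(U_1\circ Q)$ and $-F_s$ are zero or have the sign of $s$. The first is non-zero if $r=0$, and the second if $r>0$. Take $v=\partial_s$. By \eqref{F2}, \eqref{U1}, \eqref{pair} and Lemma \ref{riem}(3),
\[
0<\|G_\zeta\|\le C\bigl(|\partial_s(U_1\circ Q)|+|F_s|\bigr)\le C'|\langle G_\zeta,\xi_v\rangle| .
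\]
On the other hand, $\xi_v$ tends in $H^2$ to a constant loop in $\ker L$. So $\langle Lw,\xi_v\rangle=o(1)\|w\|$ and $\langle\ddot\gamma_\zeta,\xi_v\rangle=o(1)r$. Pairing \eqref{exp} with $\xi_v$ and using \eqref{est}, we get $\langle G_\zeta,\xi_v\rangle=o(1)\|G_\zeta\|$, a contradiction.

\emph{Step 4: the case $|s|<r^2$.} In this open invariant region $dU_1\circ Q=0$. Hence $G_\zeta$ and its derivatives in $\zeta$ are $O(r^\infty)$, and $\|G_\zeta\|\le Cr^{-1}|d'F(\zeta)|$.

Let $v$ be a unit vector with $dh(v)=0$. Differentiating \eqref{kin} and the definition of $G_\zeta$ in the direction $v$, we find
\[
\langle\ddot\gamma_\zeta,\xi_v\rangle=-\tfrac12\partial_v\|\dot\gamma_\zeta\|^2=O(r^\infty),\qquad
L_\zeta\xi_v=\partial_vG_\zeta-(\partial_v\omega_\zeta)\ddot\gamma_\zeta=O(r^\infty).
\]
Pair \eqref{exp} with $\xi_v$. The symmetry of $L_\zeta$ and \eqref{est} give
\[
|\langle G_\zeta,\xi_v\rangle|\le O(r^\infty)\|G_\zeta\|+Cr^{-1}\|G_\zeta\|^2\le O(r^\infty)\,|d'F(\zeta)| .
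\]
By \eqref{pair}, the restriction of $d'F(\zeta)$ to $\ker dh$ has norm at most $O(r^\infty)|d'F(\zeta)|$. Moreover, $d'F$ annihilates the radial direction, whose angle with $\ker dh$ is bounded away from zero. Therefore $|d'F(\zeta)|\le O(r^\infty)|d'F(\zeta)|$, and so $d'F(\zeta)=0$.

It follows that $G_\zeta=0$, and $q=\gamma_\zeta$ by \eqref{est}. By \eqref{F1}, the isotropy group of $z$ has order $j>1$. The trajectory $\phi_t\zeta$ runs $j$ times around the circle $S^1\cdot\zeta$ in time $2\pi$. Hence $q$ has period $2\pi/j$, which completes the proof. \qed

\section{Applications}\label{appl}

We close with three examples which illustrate the hypotheses.

\begin{Example}
Let $\Gamma=SO(l)$, $l\ge4$, act on the first factor of $\bR^l\times\bR^3$, and let
\[
U(a,s)=\tfrac18(1+s_1)(|a|^2-1)^2+s_3(s_3^2-s_1^2-s_2^2),\qquad q_0=(e_1,0).
\]
The isotropy group $SO(l-1)$ is not abelian. The only positive eigenvalue of the Hessian is $1$, the space $K$ is $\bR^3$, and $u(s)=s_3(s_3^2-s_1^2-s_2^2)$. The origin is the only critical point of $u$. The set $\{u\le0\}$ meets the unit sphere in the disjoint union of a cap and a band, so the Conley index is $S^1\vee S^2$. Thus the normal Brouwer index is zero, but the orbit is rationally essential. By Theorem \ref{main}, every small positive energy level carries a periodic solution near $q_0$ with minimal period near $2\pi$.
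\end{Example}

\begin{Example}
Let $\Gamma(q_0)$ be non-degenerate. If the Hessian has at most two positive eigenvalues, counted with multiplicity, then every frequency persists, whatever their ratio. The same holds for frequencies in the ratio $1:2:3$, $1:1:2$ or $1:2:3:5$. For the ratios $1:2:2$, $1:2:4$ and $1:3:3$ the lowest frequency can fail to persist. At a degenerate isolated minimum this can already happen for the resonance list $(1,2)$.
\end{Example}

\begin{Example}
In Theorem \ref{main} the word ``essential'' cannot be replaced by ``isolated''. The potential $U(x,y)=\frac12x^2+x^2y+y^3$ has a single critical point, and the Hessian there has the eigenvalue $1$. Since $\ddot y=-x^2-3y^2$, there is no non-stationary periodic solution.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Bar} T. Bartsch, \emph{A generalization of the Weinstein--Moser theorems on periodic orbits of a Hamiltonian system near an equilibrium}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 691--718.

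\bibitem{Con} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{CZ} C. Conley, E. Zehnder, \emph{The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. 73 (1983), 33--49.

\bibitem{DR} E. N. Dancer, S. Rybicki, \emph{A note on periodic solutions of autonomous Hamiltonian systems emanating from degenerate stationary solutions}, Differential Integral Equations 12 (1999), 147--160.

\bibitem{FR} E. Fadell, P. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. 45 (1978), 139--174.

\bibitem{GKRS} A. Go{\l}\k{e}biewska, M. Kowalczyk, S. Rybicki, P. Stefaniak, \emph{Periodic solutions to symmetric Newtonian systems in neighborhoods of orbits of equilibria}, arXiv:2109.11245.

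\bibitem{Kaw} T. Kawasaki, \emph{Cohomology of twisted projective spaces and lens complexes}, Math. Ann. 206 (1973), 243--248.

\bibitem{KPR} M. Kowalczyk, E. P\'erez-Chavela, S. Rybicki, \emph{Symmetric Liapunov center theorem for orbit with nontrivial isotropy group}, arXiv:1810.09293.

\bibitem{LT} E. Lerman, T. Tokieda, \emph{On relative normal modes}, arXiv:math/9901102.

\bibitem{MW} J. Mawhin, M. Willem, \emph{Critical Point Theory and Hamiltonian Systems}, Springer, 1989.

\bibitem{MRS} J. Montaldi, M. Roberts, I. Stewart, \emph{Periodic solutions near equilibria of symmetric Hamiltonian systems}, Philos. Trans. Roy. Soc. London Ser. A 325 (1988), 237--293.

\bibitem{Mos} J. Moser, \emph{Periodic orbits near an equilibrium and a theorem by Alan Weinstein}, Comm. Pure Appl. Math. 29 (1976), 727--747.

\bibitem{Nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.

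\bibitem{Ort} J.-P. Ortega, \emph{Relative normal modes for nonlinear Hamiltonian systems}, arXiv:math/0007077.

\bibitem{PRS} E. P\'erez-Chavela, S. Rybicki, D. Strzelecki, \emph{Symmetric Liapunov center theorem}, arXiv:1607.01143.

\bibitem{PRS2} E. P\'erez-Chavela, S. Rybicki, D. Strzelecki, \emph{Symmetric Liapunov center theorem for minimal orbit}, arXiv:1711.03773.

\bibitem{Ryb} K. Rybakowski, \emph{The Homotopy Index and Partial Differential Equations}, Springer, 1987.

\bibitem{Sch} D. Schmidt, \emph{Periodic solutions near a resonant equilibrium of a Hamiltonian system}, Celestial Mech. 9 (1974), 81--103.

\bibitem{Str} D. Strzelecki, \emph{Periodic solutions of symmetric Hamiltonian systems}, Arch. Ration. Mech. Anal. 237 (2020), 921--950; corrected version, arXiv:1906.02463.

\bibitem{Szu} A. Szulkin, \emph{Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems}, Differential Integral Equations 7 (1994), 217--234.

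\bibitem{Tak} F. Takens, \emph{The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category}, Invent. Math. 6 (1968), 197--244.

\bibitem{Tao} T. Tao, \emph{On the universality of potential well dynamics}, arXiv:1707.02389.

\bibitem{Wei} A. Weinstein, \emph{Normal modes for nonlinear Hamiltonian systems}, Invent. Math. 20 (1973), 47--57.

\end{thebibliography}

\end{document}
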